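\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Holomorphic Vector Fields and the Existence of LCK Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a compact LCK manifold admits an LCK metric with positive potential as soon as it carries a holomorphic vector field without zeros such that the Lee form has non-zero average along one trajectory. No compact group of symmetries is assumed. In dimension at least three, this characterises the submanifolds of linear Hopf manifolds among LCK manifolds. For an arbitrary holomorphic vector field, we show that the orbits on which the Lee form has zero average form an analytic set, and that a potential exists globally if and only if it exists near this set. As an application, we obtain a Borel fixed point theorem for LCK manifolds without potential.
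\end{abstract}
\maketitle

\section*{Introduction}

A Hermitian form $\Omega$ on a complex manifold $M$ is locally conformally K\"ahler (LCK) if $d\Omega=\theta\wedge\Omega$, where the Lee form $\theta$ is closed. Throughout, $M$ is compact, connected and of dimension $n\geq2$, and $\theta$ is not exact. Let $p:\hat M\to M$ be the smallest cover on which $p^*\theta=-d\rho$ for some function $\rho$. Then $\omega=\e^\rho p^*\Omega$ is a K\"ahler form, and the deck group $\Gamma$ multiplies it by a character $\chi:\Gamma\to\RR_{>0}$. A function or form on $\hat M$ which transforms by $\chi$ is called \emph{automorphic}. The metric has \emph{positive potential} if $\omega=dd^cF$ for some automorphic function $F>0$.

Metrics with potential were introduced by Ornea and Verbitsky. They proved that, for $n\geq 3$, the manifolds admitting one are exactly the submanifolds of linear Hopf manifolds (\cite{OV10}, \cite{OV16}). One would like to recognise this class from the group of biholomorphisms. Kamishima and Ornea \cite{KO} obtained a criterion of this kind for the smaller class of Vaisman manifolds, and Istrati \cite{Is} extended it to any compact torus of biholomorphisms which is not purely real. For potentials, the criterion is due to Ornea and Verbitsky \cite{OV12}, with an explicit positive potential constructed in \cite{Is}. It requires a holomorphic circle action which is \emph{vertical}, meaning that $\theta$ has non-zero period on its orbits.

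All these results start from a compact group, over which the metric can be averaged. On the other hand, for $n\geq3$ every LCK manifold with potential has a holomorphic vector field without zeros \cite[Proposition 3.2]{Pe}. The purpose of this paper is to determine when such a field, with no compactness assumption on its flow, forces the existence of a potential. We replace periods by asymptotic periods, in the sense of Schwartzman \cite{Sc}.

\begin{definition}
Let $X$ be a holomorphic vector field on $M$, with complex flow $(\Phi_t)_{t\in\CC}$. Let $c_t(x)$ be the integral of $-\theta$ along the path $[0,1]\ni s\mapsto\Phi_{st}(x)$.
\begin{enumerate}
\item The \emph{horizontal locus} of $X$ is
\[
Z_X:=\{x\in M\mid \lim_{s\to+\infty}c_{st}(x)/s=0\ \text{ for all }t\in\CC\}.
\]
We call $X$ \emph{horizontal} if $Z_X=M$, and \emph{vertical} otherwise.
\item We call $X$ \emph{twisted Hamiltonian} if $\iota_X\omega=\bar\partial k$ for some complex-valued automorphic function $k$.
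\end{enumerate}
\end{definition}

The set $Z_X$ only depends on $X$ and on the line $\RR[\theta]\subset H^1(M,\RR)$. For $X$ to be vertical, it is enough that a single orbit contain a loop on which $\theta$ has non-zero period. Our main result is the implication (2)$\Rightarrow$(1) below.

\begin{theorem}\label{main}
Let $(M,\Omega,\theta)$ be a compact LCK manifold and let $X$ be a holomorphic vector field on $M$ without zeros. The following are equivalent:
\begin{enumerate}
\item $\theta$ is the Lee form of an LCK metric with positive potential;
\item $X$ is vertical;
\item $X$ is twisted Hamiltonian for some LCK metric with Lee form $\theta$;
\item $a\theta$ is the Lee form of an LCK metric for real numbers $a\neq1$ arbitrarily close to $1$.
\end{enumerate}
\end{theorem}

The generator of a vertical circle action has no zeros, so this contains the criterion of \cite{OV12} and \cite{Is}. It also gives an intrinsic characterisation:

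\begin{corollary}\label{hopf}
A compact complex manifold of dimension $n\geq3$ embeds holomorphically in a linear Hopf manifold if and only if it admits an LCK metric together with a vertical holomorphic vector field without zeros.
\end{corollary}

Neither verticality nor the absence of zeros can be dropped from the criterion, and one cannot conclude that $M$ is of Vaisman type (see Section~\ref{sExist}). Theorem~\ref{main} rests on two results which allow zeros.

\begin{theorem}\label{local}
For any holomorphic vector field $X$ on a compact LCK manifold, $Z_X$ is a closed analytic subset. Moreover, $\theta$ is the Lee form of an LCK metric with positive potential if and only if there is a smooth positive automorphic function which is strictly plurisubharmonic near $p^{-1}(Z_X)$.
\end{theorem}

\begin{theorem}\label{divisors}
Let $X$ be a vertical holomorphic vector field on a compact LCK manifold. Then the second cohomology group of the complex of automorphic forms is spanned by the classes of invariant prime divisors $D$ such that $\theta$ is exact on $D_{\rm reg}$. Every non-empty compact invariant subset of $Z_X$ contains a zero of $X$.
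\end{theorem}

We also obtain a counterpart of Sommese's K\"ahler version \cite{So} of the Borel fixed point theorem.

\begin{corollary}\label{borel}
Let a connected solvable complex Lie group act holomorphically on a compact LCK manifold, with twisted Hamiltonian fundamental vector fields. Then either the action has a fixed point, or $\theta$ is the Lee form of an LCK metric with positive potential.
\end{corollary}

Let us describe the proofs. The starting point is the identity \eqref{key}, a form of which was used for homothetic vector fields in \cite{OV12} and \cite{Is}. In Section~\ref{sDrift} we integrate it against exponential weights, in the manner of Patterson's construction \cite{Pa}. This produces plurisubharmonic (psh) eigenfunctions of the flow, and Siu's theorem then shows that $Z_X$ is analytic. In Section~\ref{sEntropy} we adapt Gromov's entropy estimate \cite{Gr} and prove a version of Yomdin's inequality for currents. In Section~\ref{sLocal} we deduce that the invariant currents obstructing a potential are supported on $Z_X$. Theorem~\ref{divisors} is proved in Section~\ref{sVertical}, where the Lee character is approximated by algebraic characters so that the product formula can be applied.

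We do not classify the manifolds carrying a horizontal field without zeros. By Theorem~\ref{main}, their Lee class is isolated on its line, as happens for the Inoue surfaces $S^+$.

\section{LCK metrics and holomorphic flows}

We fix $(M,\Omega,\theta)$ and a holomorphic section $X$ of $T^{1,0}M$. The character $\chi$ is injective, so $\Gamma$ is free abelian of finite rank. The flow lifts to $\hat M$, where it commutes with $\Gamma$. Invariant means invariant under all the $\Phi_t$. We identify forms on $M$ with their pullbacks, and we say \emph{over} $K\subset M$ for on $p^{-1}(K)$. Bounds and uniform limits of automorphic functions are always understood after multiplication by $\e^{-\rho}$. The letters $c,C$ denote positive constants, and $dd^c=2i\partial\bar\partial$. For the standard facts of pluripotential theory we refer to \cite{De}.

We have
\[
c_t=\rho\circ\Phi_t-\rho,\qquad c_{t+\tau}=c_t+c_\tau\circ\Phi_t,\qquad |c_t|\leq C_0|t|.
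\]
For a non-empty compact invariant set $K$, the function $t\mapsto\max_Kc_t$ is subadditive and $C_0$-Lipschitz. Hence the limit
\[
m_K(t):=\lim_{s\to+\infty}\frac1s\max_Kc_{st}
\]
exists. It is $C_0$-Lipschitz and positively homogeneous, and
\begin{equation}\label{rate}
\max_Kc_t=m_K(t)+o(|t|).
\end{equation}

\begin{lemma}\label{uniform}
Let $Q\subset M$ be compact with $\Phi_s(Q)\subset Q$ for $s\geq0$, and let $b\in\RR$. Suppose that every $x\in Q$ admits $s>0$ with $c_s(x)>bs$. Then there is $b'>b$ such that $c_s\geq b's-C$ on $Q$ for all $s\geq0$. The same holds for $-c_s$ in place of $c_s$.
\end{lemma}
\begin{proof}
Cover $Q$ by finitely many open sets, on each of which $c_{s_i}>b's_i$ for some $s_i>0$, with a common $b'>b$. Then cut any trajectory into pieces of lengths $s_i$ and a bounded remainder.
\end{proof}

Set $\omega_t:=\Phi_t^*\omega$ and $h:=\omega(X,\bar X)/2i$. The function $h\geq0$ is automorphic and is a constant multiple of $|X|_\omega^2$. If locally $\omega=dd^c\varphi$, then $h=X\bar X\varphi$. Writing $\Delta=\partial_t\partial_{\bar t}$, we obtain
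\begin{equation}\label{key}
\Delta\omega_t=dd^c(h\circ\Phi_t).
\end{equation}
By compactness, for $|\tau|\leq1$ and all $t$ we also have
\begin{equation}\label{harnack}
c\,\omega_t\leq\omega_{t+\tau}\leq C\omega_t,\qquad c\,h\circ\Phi_t\leq h\circ\Phi_{t+\tau}\leq C\,h\circ\Phi_t.
\end{equation}

Zeros of $X$ will be produced by the following length-area argument.

\begin{lemma}\label{zero}
Suppose that $h=\Re(\bar Xk)$ for some smooth complex-valued automorphic function $k$; this holds if $X$ is twisted Hamiltonian. Then $X$ has a zero on every non-empty compact invariant set $K$ with $m_K\leq0$.
\end{lemma}
\begin{proof}
Otherwise $|k|\leq Ch$ and $h>0$ over $K$. Fix $x$ over $K$ and put $I(R)=\int_{|t|<R}h(\Phi_tx)\,dA(t)$. Stokes' formula gives
\[
0<I(R)\leq\int_{|t|=R}|k(\Phi_tx)|\,|dt|\leq CI'(R).
\]
So $I$ grows exponentially, while \eqref{rate} gives $I(R)\leq\e^{o(R)}$.
\end{proof}

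\section{The drift of the Lee form}\label{sDrift}

We call \emph{gauge} a function $q$ on $\CC$ which is positively homogeneous of degree one, and smooth and positive on $\CC^*$.

\begin{lemma}\label{gauge}
Let $q$ be a gauge, $\lambda\in[1,2]$ and $G=\e^{-\lambda q}$. For small $\delta>0$, the smooth automorphic function $U_\delta:=\int_\CC(G-\delta)^+\,h\circ\Phi_t\,dA$ satisfies
\[
C\omega+dd^cU_\delta\geq c\int_{\{G>\delta\}}G\,\omega_t\,dA,
\]
with $c,C$ independent of $\lambda$ and $\delta$. If $Z$ is compact and invariant and $\lambda q>m_Z$ on $\CC^*$, then $U_\delta$ converges uniformly over $Z$ as $\delta\to0$.
\end{lemma}
\begin{proof}
The distribution $\Delta G$ is the locally integrable function $G(\lambda^2|\partial_tq|^2-\lambda\Delta q)$. Here $|\partial_tq|$ is bounded below by Euler's identity, and $|\Delta q|\leq C/|t|$. Kato's inequality thus gives, for some fixed $R$,
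\[
\Delta(G-\delta)^+\geq\mathbf 1_{\{G>\delta\}}\Delta G\geq c\,G\,\mathbf 1_{\{G>\delta\}}-C|t|^{-1}\mathbf 1_{\{|t|\leq R\}}.
\]
By \eqref{key}, $dd^cU_\delta$ is the integral of $\omega_t$ against the measure $\Delta(G-\delta)^+$. This proves the inequality. The last assertion follows from \eqref{rate}.
\end{proof}

Next we let the weight approach the threshold of convergence.

\begin{lemma}\label{patterson}
Let $Z$ be a compact invariant set with $m_Z(1)>0$, and let $\eps>0$. Let $f$ be either $h$ or a smooth positive automorphic function. There exist a gauge $q$, a unit complex number $\zeta$ with $|\zeta-1|<\eps$, and an $\RR$-linear form $\ell:\CC\to\RR$ with $\ell(1)>m_Z(1)-\eps$, with the following properties. For $\lambda\in(1,2]$, we have $\lambda q>m_Z$ on $\CC^*$. If we define, over $Z$,
\[
V_\lambda:=\int_\CC\e^{-\lambda q(t)}f\circ\Phi_t\,dA,\qquad P_\lambda:=\max_Z\e^{-\rho}V_\lambda,\qquad v_\lambda:=V_\lambda/P_\lambda,
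\]
then, as $\lambda\to1$:
\begin{enumerate}
\item[(a)] $P_\lambda\to\infty$;
\item[(b)] for any $\eta,R>0$, the contribution to $v_\lambda$ of the complement of the sector $\Sigma=\{|t|>R,\ |\arg(t/\zeta)|<\eta\}$ tends to $0$ uniformly;
\item[(c)] $v_\lambda\circ\Phi_\tau-\e^{\ell(\tau)}v_\lambda\to0$ uniformly, for each $\tau\in\CC$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $m=m_Z$ and $q_0(t)=|t|+B(|t|-\Re t)$, with $B$ large. Let $\lambda_0\geq m(1)$ be the maximum of $m/q_0$ on the unit circle, attained at $\zeta$. Since $m(1)q_0(\zeta)\leq C_0$, we have $\zeta\to1$ as $B\to\infty$. The gauge
\[
q(t):=\lambda_0q_0(t)+|t|-\Re(\bar\zeta t)
\]
satisfies $q\geq m$, with equality exactly on $\RR_{\geq0}\zeta$. Let $\ell$ be its differential at $\zeta$. As $q$ touches the $C_0$-Lipschitz function $m$ from above, $\ell$ has norm at most $C_0$. Also $\ell(\zeta)=m(\zeta)$. Hence $\ell(1)\geq m(1)-2C_0|\zeta-1|$, and we fix $B$ large enough.

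(a) By Lemma~\ref{uniform}, applied to $\zeta X$, there is $x\in Z$ with $c_{s\zeta}(x)\geq q(\zeta)s$ for all $s\geq0$. Put $f_0(s)=(\e^{-\rho}f)(\Phi_{s\zeta}x)$. Then $\int_0^\infty f_0=\infty$. This is clear if $f>0$. If $f=h$, it follows from $|\frac d{ds}c_{s\zeta}(x)|\leq C\sqrt{f_0(s)}$ and the Cauchy--Schwarz inequality. Now integrate over a half-strip around $\RR_{\geq0}\zeta$, using \eqref{harnack} or its obvious analogue for $f>0$:
\[
P_\lambda\geq c\int_0^\infty\e^{-(\lambda-1)q(\zeta)s}f_0(s)\,ds\longrightarrow\infty.
\]

(b) Outside $\Sigma$ we have $q(t)-m(t)\geq c|t|-C$. By \eqref{rate}, the corresponding part of $V_\lambda$ is bounded independently of $\lambda$, and (a) applies.

(c) The function $V_\lambda\circ\Phi_\tau$ is obtained from $V_\lambda$ by multiplying the integrand by $\e^{\lambda(q(t)-q(t-\tau))}$. This factor is bounded. On $\Sigma$ it is as close to $\e^{\ell(\tau)}$ as we wish when $\eta$, $1/R$ and $\lambda-1$ are small. We conclude by (b).
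\end{proof}

When $f>0$, the proof does not involve $\omega$. It then applies to any positive character of $\Gamma$ in place of $\chi$.

\begin{lemma}\label{logpsh}
Let $u\geq0$ be a psh function on an invariant complex submanifold of $\hat M$, not necessarily closed. If $u\circ\Phi_t=\e^{\ell(t)}u$ for a non-zero $\RR$-linear form $\ell$, then $\log u$ is psh.
\end{lemma}
\begin{proof}
Write $\ell(t)=\Re(wt)$. For any local holomorphic function $k$, the function $\e^{\Re k(x)}u(x)=u(\Phi_{k(x)/w}x)$ is psh. This is the classical criterion for $\log u$ to be psh.
\end{proof}

For $b\geq0$, consider the set
\[
W_b=W_b(X):=\{x\in M\mid\liminf_{s\to+\infty}c_s(x)/s\leq b\}.
\]
It is invariant, since $|c_s\circ\Phi_t-c_s|\leq2C_0|t|$.

\begin{proposition}\label{analytic}
For every $b\geq0$, the set $W_b$ is closed and analytic. If it is non-empty, then $m_{W_b}(1)\leq b$.
\end{proposition}
\begin{proof}
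Let $Z$ be an irreducible component of the smallest analytic set containing $W_b$. Then $Z$ is invariant, and $Z\cap W_b$ lies in no proper analytic subset of $Z$. It suffices to prove $m_Z(1)\leq b$, as this also gives $Z\subset W_b$.

Suppose that $m_Z(1)>b$. Apply Lemma~\ref{patterson} with $f=h$, and with $\eps$ so small that $\ell(1)>b$. Let $Y\to Z$ be a resolution which is an isomorphism over $Z_{\rm reg}$, and pull everything back to $\hat Y=Y\times_M\hat M$. By Lemma~\ref{gauge},
\[
0\leq v_\lambda\leq\e^\rho,\qquad dd^cv_\lambda\geq-CP_\lambda^{-1}\omega.
\]
Hence a subsequence converges in $L^1_{\rm loc}$ to an automorphic psh function $u$ with $0\leq u\leq\e^\rho$. The mean value inequality at a point where $\e^{-\rho}v_\lambda=1$ shows that $u\not\equiv0$. Over $Z_{\rm reg}$ we have $u\circ\Phi_t=\e^{\ell(t)}u$, so $\log u$ is psh there by Lemma~\ref{logpsh}. Being locally bounded above, it extends to a psh function on $\hat Y$.

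Thus $\psi:=\log u-\rho$ is a quasi-psh function on the connected manifold $Y$, and is not identically $-\infty$. From $u=\e^{-s\ell(1)}u\circ\Phi_s$ we get
\[
\psi\leq c_s-s\ell(1)\qquad(s>0).
\]
This holds first on $Z_{\rm reg}$, and then on all of $Y$ because $c_s$ is continuous.

There is $B>0$ such that $c_s$ is $\e^{Bs}$-Lipschitz on $Y$ for all $s\geq1$. Let $y\in Y$ lie above a point of $W_b$. Along a sequence $s\to\infty$, we have
\[
\sup_{\operatorname{dist}(\cdot,y)<\e^{-Bs}}\psi\leq\big(b-\ell(1)+o(1)\big)s.
\]
Therefore the Lelong number of $\psi$ at $y$ is at least $(\ell(1)-b)/B>0$. By Siu's theorem \cite{Siu}, the points satisfying this bound form a proper analytic subset of $Y$. Its image is a proper analytic subset of $Z$ containing $Z\cap W_b$, which is a contradiction.
\end{proof}

\begin{corollary}\label{ZX}
We have $Z_X=\bigcap_{|\zeta|=1}W_0(\zeta X)$. In particular $Z_X$ is analytic and invariant, and $m_{Z_X}\leq0$ if it is non-empty. The field $X$ is vertical if and only if $m_M(\zeta)>0$ for some $\zeta$.
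\end{corollary}
\begin{proof}
The intersection contains $Z_X$. By Proposition~\ref{analytic}, on it we have $c_t\leq o(|t|)$ uniformly. Since $c_t=-c_{-t}\circ\Phi_t$, we get $|c_t|=o(|t|)$ there. The assertions follow.
\end{proof}

\section{Entropy and growth of currents}\label{sEntropy}

Fix holomorphic charts $z_x$ centred at the points $x\in M$, with image the unit ball, such that the metrics $dd^c|z_x|^2$ are uniformly comparable to $\Omega$. For $g=\Phi_1$, define the Bowen balls
\[
B_N(x,r):=\{y\mid|z_{g^jx}(g^jy)|<r\ \text{ for }0\leq j<N\}.
\]
They can be used in place of metric Bowen balls to compute entropy.

\begin{lemma}\label{entropy}
The topological entropy of $g$ is zero.
\end{lemma}
\begin{proof}
By the variational principle, it suffices to show that every ergodic measure $\nu$ of $g$ has zero entropy. After replacing $X$ by $-X$ if necessary, we have $b:=\int c_1\,d\nu\geq0$. Fix $\eps>0$. By Birkhoff's theorem and Proposition~\ref{analytic}, there are an irreducible component $Z$ of $W_b$ and a set $E\subset Z$ of positive measure on which $c_j\geq(b-\eps)j-C$ for all $j\geq0$. We may suppose that $d:=\dim Z>0$.

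As $m_Z(1)\leq b$, the gauge $q(t)=(b+\eps)|t|+B(|t|-\Re t)$ exceeds $m_Z$ on $\CC^*$ for large $B$. Apply Lemma~\ref{gauge} with $\lambda=1$, together with \eqref{harnack}. For each $N$ and all small enough $\delta$ we get
\[
\sum_{j<N}\e^{-(b+\eps)j}\omega_j\leq C'(C\omega+dd^cU_\delta).
\]
The constants do not depend on $N$ or $\delta$, and the functions $U_\delta$ are uniformly bounded over $Z$. By the Chern--Levine--Nirenberg inequality on a resolution of $Z$, the integrals $\int_Z\big(\e^{-\rho}(C\omega+dd^cU_\delta)\big)^d$ are uniformly bounded.

Put $\Omega_N=\sum_{j<N}(g^j)^*\Omega$ and note that $(g^j)^*\Omega=\e^{-\rho-c_j}\omega_j$. If $r$ is small and $x\in E$, then $c_j\geq(b-2\eps)j-C$ on $B_N(x,r)$ for $j<N$. So the integral of $\Omega_N^d$ over $Z\cap\bigcup_{x\in E}B_N(x,r)$ is at most $C\e^{3d\eps N}$.

On the other hand, as in \cite{Gr}, the map $y\mapsto(z_{g^jx}(g^jy))_{j<N}$ identifies $Z\cap B_N(x,r)$ with a closed analytic subset of a product of balls of radius $r$, passing through the origin. Lelong's lower bound for the volume does not depend on the ambient dimension. It gives
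\[
\int_{Z\cap B_N(x,r)}\Omega_N^d\geq c\,r^{2d}.
\]
Hence at most $Cr^{-2d}\e^{3d\eps N}$ Bowen balls of radius $r$ centred in $E$ can be pairwise disjoint. By Katok's formula \cite[Theorem 1.1]{Ka}, the entropy of an ergodic measure is at most the exponential growth rate of separated subsets of any set of positive measure. So the entropy of $\nu$ is at most $3n\eps$.
\end{proof}

For a compact set $K\subset M$, let $\cT(K)$ be the set of linear functionals $T$ on continuous real automorphic $(1,1)$-forms over $K$ such that:
\begin{itemize}
\item $T$ is non-negative on semipositive forms, and $T(\omega)=1$;
\item $T(dd^cf)\leq0$ for every smooth automorphic function $f\geq0$ on $\hat M$.
\end{itemize}
This set is convex and weakly compact. Its elements are positive currents of bidimension $(1,1)$ on $\hat M$, as any test form extends to an automorphic form by a weighted sum over $\Gamma$.

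\begin{proposition}\label{growth}
For $T\in\cT(M)$ we have $T\big(\e^\rho(g^N)^*\Omega\big)\leq\e^{o(N)}$.
\end{proposition}
\begin{proof}
Choose $\Lambda\geq1$ so that $g$ maps each set $\{|z_x|<1/\Lambda\}$ into the chart at $gx$. Given $\eps>0$, choose $r<1/(2\Lambda)$ so small that the psh function
\[
l(z):=\frac{\log(|z|/r)}{\log(1/r)}
\]
exceeds $\e^{-\eps}$ for $|z|\geq1/(2\Lambda)$. Fix $x$ and $N$, and write $z_j=z_{g^jx}$. Define functions $w_j$ on $\{|z_j|<1\}$ by descending induction, starting from $w_N=|z_N|^2$:
\[
w_j=\begin{cases}\max\big(\e^{-\eps}w_{j+1}\circ g,\ l(z_j)\big)&\text{if }|z_j|<1/\Lambda,\\ l(z_j)&\text{if }|z_j|>1/(2\Lambda).\end{cases}
\]
Inductively $0\leq w_j\leq1$, so the two formulas agree on the overlap, and $w_j$ is continuous and psh. On $B_N(x,r)$ all the terms $l(z_j\circ g^j)$, $j<N$, are negative. There we thus have
\begin{equation}\label{w0}
w_0=\e^{-\eps N}|z_N\circ g^N|^2,\qquad dd^cw_0\geq c\,\e^{-\eps N}(g^N)^*\Omega.
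\end{equation}

Next we use a standard integration by parts (compare \cite{DS}). Lift the chart at $x$ to a fixed compact part of $\hat M$. Let $\xi$ be a fixed cut-off function on the unit ball, equal to $1$ for $|z|\leq1/2$. For any smooth psh function $w$ with $0\leq w\leq1$ near the support of $\xi$,
\[
dd^c(\xi^2\e^w)\geq\e^w\big(\xi^2dd^cw-4\,d\xi\wedge d^c\xi+dd^c\xi^2\big)\geq\xi^2dd^cw-C\omega.
\]
As $T$ is non-positive on the left hand side, $T(\xi^2dd^cw)\leq C$. Apply this to convolutions of $w_0$, which converge smoothly on $B_N(x,r)$. By \eqref{w0}, the mass of $T$ against $\e^\rho(g^N)^*\Omega$ on $B_N(x,r)$ is at most $C\e^{\eps N}$, with $C$ independent of $x$ and $N$. Finally, by Lemma~\ref{entropy}, $M$ is covered by $\e^{o(N)}$ such balls.
\end{proof}

Since $X$ can be multiplied by any complex number, both results hold for every $\Phi_t$.

\section{Localisation of potentials}\label{sLocal}

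We say that a compact set $K\subset M$ \emph{has a potential} if there is a smooth automorphic function $F>0$ on $\hat M$ such that $dd^cF$ is positive definite at every point over $K$. The empty set has a potential. If $M$ has a potential $F$, then $\e^{-\rho}dd^cF$ is an LCK metric with positive potential and Lee form $\theta$. We use a duality argument of Harvey--Lawson type \cite{HL}; see \cite{Ot14} for its use in LCK geometry.

\begin{proposition}\label{localK}
Let $K$ be a compact invariant set.
\begin{enumerate}
\item $K$ has a potential if and only if $\cT(K)=\emptyset$.
\item The flow preserves $\cT(K)$, and its fixed points in $\cT(K)$ are supported on $Z_X$.
\item $K$ has a potential if and only if $K\cap Z_X$ has one.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) If $F$ is a potential and $T\in\cT(K)$, then $0<T(dd^cF)\leq0$. If there is no potential, the convex cone $\{dd^cF\mid F>0\}$ misses the open convex cone of positive definite forms over $K$. The Hahn--Banach theorem then gives an element of $\cT(K)$.

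(2) Let $T\in\cT(K)$. By \eqref{key}, the positive function $t\mapsto T(\omega_t)$ is superharmonic on $\CC$, hence constant. Therefore $T\circ\Phi_t^*\in\cT(K)$.

Suppose now that $T$ is fixed by the flow. Consider the probability measure $\mu(f)=T(f\omega)$ on $K$, which has the same support as $T$. For $|\zeta|=1$, invariance and Proposition~\ref{growth} give
\[
\int\e^{c_{N\zeta}}d\mu=T\big(\e^{\rho\circ\Phi_{N\zeta}}\Omega\big)=T\big(\e^\rho\,\Phi_{-N\zeta}^*\Omega\big)\leq\e^{o(N)}.
\]
By Markov's inequality and the Borel--Cantelli lemma, $\limsup c_{N\zeta}/N\leq0$ holds $\mu$-almost everywhere. So $\mu$ is supported on the closed set $W_0(\zeta X)$ for every $\zeta$, and hence on $Z_X$.

(3) If $K$ has no potential, the Markov--Kakutani theorem gives a fixed point of the flow in $\cT(K)$. By (2) it defines an element of $\cT(K\cap Z_X)$, so $K\cap Z_X$ has no potential. The converse is obvious.
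\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{local}}]
Combine Corollary~\ref{ZX} with Proposition~\ref{localK} for $K=M$.
\end{proof}

\section{Vertical vector fields}\label{sVertical}

In this section $X$ is vertical. After multiplying it by a constant, we can suppose that $m:=m_M(1)>0$. For $0\leq b<m$, Proposition~\ref{analytic} shows that $W_b$ is a proper analytic subset of $M$. We have $W_b=\bigcap_{\beta>b}W_\beta$, and decreasing families of compact analytic sets are stationary. Hence
\begin{equation}\label{gap}
W_\beta=W_b\quad\text{for some }\beta>b.
\end{equation}

\begin{lemma}\label{attractor}
Let $0\leq b<m$. There is a compact invariant set $A_b\subset M\setminus W_b$ with the following property. For every neighbourhood $U$ of $A_b$ there is $\eta>0$ such that, for every compact $Q\subset M\setminus W_b$, we have $\Phi_t(Q)\subset U$ whenever $|\arg t|<\eta$ and $|t|$ is large. Moreover $c_s\geq bs-C$ on $Q$ for $s\geq0$, with $C$ depending on $Q$.
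\end{lemma}
\begin{proof}
Take $\beta$ as in \eqref{gap}, and $S>0$ with $c_S<\beta S$ on $W_b$. Put
\[
g=\Phi_S,\qquad E=\{c_S\leq\beta S\},\qquad E_k=\bigcap_{j=0}^kg^{-j}(E).
\]
The $E_k$ are compact neighbourhoods of $W_b$, and they decrease to $W_\beta=W_b$. So for $k\geq k_0$ we have $E_k\subset g(E)$. This gives $g^{-1}(E_k)\subset E_{k+1}$, that is, $g(M\setminus E_{k+1})\subset M\setminus E_k$.

Thus $O:=M\setminus E_{k_0}$ is mapped into itself by $g$, its closure misses $W_b$, and every compact subset of $M\setminus W_b$ is eventually mapped into it. It follows that $A_b:=\bigcap_{j\geq0}g^j(\overline O)$ attracts all compact subsets of $M\setminus W_b$. It is the largest compact subset of $M\setminus W_b$ which $g$ maps onto itself, so it is preserved by every $\Phi_t$. Considering $\bigcup_{0\leq s\leq S}\Phi_s(Q)$, we see that $\Phi_s(Q)\subset U$ for all real $s\geq s_0(Q,U)$.

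We may suppose that $U$ is open and that $\overline U$ misses $W_b$. Choose $S'>0$ with $\Phi_{S'}(\overline U)\subset U$. Then $\Phi_{S'+iy}(\overline U)\subset U$ for all $|y|\leq y_0$, for some $y_0>0$. If $\tan\eta<y_0/(2S')$, every large $t$ with $|\arg t|<\eta$ can be written as $s+k(S'+iy)$, with $s\geq s_0$, $k\in\mathbb N$ and $|y|\leq y_0$. Hence $\Phi_t(Q)\subset U$.

The last assertion is Lemma~\ref{uniform}, applied to the closure of $\bigcup_{s\geq0}\Phi_s(Q)$, which misses $W_b$.
\end{proof}

We now vary the character. For $\alpha\in\Hom(\Gamma,\RR)$, choose a smooth function $\rho_\alpha$ on $\hat M$ with $\rho_\alpha\circ\gamma=\rho_\alpha+\alpha(\gamma)$. We take it linear in $\alpha$, and equal to $\rho$ for $\alpha_0:=\log\chi$. Put
\[
c^\alpha_t:=\rho_\alpha\circ\Phi_t-\rho_\alpha,\qquad m(\alpha):=\lim_{s\to+\infty}\frac1s\max_Mc_s^\alpha.
\]
Then $m(\alpha_0)=m$, and
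\begin{equation}\label{close}
|c_s^\alpha-c_s|\leq C\,|\alpha-\alpha_0|\,s.
\end{equation}

\begin{lemma}\label{rotation}
Near $\alpha_0$, the function $m(\alpha)$ coincides with a linear form $\rot$ on $\Hom(\Gamma,\RR)$. If $\rot(\alpha)<0$, there are $b\in[0,m)$ and $\eps>0$ such that, on any compact subset of $M\setminus W_b$, we have $c_s^\alpha\leq-\eps s$ for large $s$.
\end{lemma}
\begin{proof}
The set $A_0$ misses $Z_X\subset W_0$, so it has a potential $F$ by Proposition~\ref{localK}. Choose a neighbourhood $U$ of $A_0$ with $dd^cF>0$ over $\overline U$. For $\alpha$ close to $\alpha_0$, the positive function $f=\e^{\rho_\alpha-\rho}F$ is psh over $U$, and it transforms by the character $\e^\alpha$. By \eqref{close} we can also suppose that $m(\alpha)>m/2$, and that $c_s^\alpha\leq ms/4$ on $W_0$ for large $s$.

Apply Lemma~\ref{patterson} to this character, with $Z=M$ and a small $\eps$. Then $\ell(1)>m(\alpha)-\eps>m/4$, and $\zeta$ lies in the sector given by Lemma~\ref{attractor}. By property (b), over any relatively compact open subset of $M\setminus W_0$, the function $v_\lambda$ is the sum of a psh function and a term tending uniformly to $0$. By property (c), for fixed $s$,
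\[
\e^{-\rho_\alpha}v_\lambda\leq\e^{c_s^\alpha-s\ell(1)}+o(1).
\]
For a suitable $s$, the right hand side is eventually less than $1/2$ on a fixed neighbourhood of $W_0$. So the maximum $1$ is attained in a fixed compact subset of $M\setminus W_0$.

As in Proposition~\ref{analytic}, a subsequence converges over $M\setminus W_0$ to a psh function $u\not\equiv0$ with $0\leq u\leq\e^{\rho_\alpha}$ and $u\circ\Phi_t=\e^{\ell(t)}u$. By Lemma~\ref{logpsh} and the connectedness of $p^{-1}(M\setminus W_0)$, we have $u>0$ almost everywhere. Moreover
\[
c_s^\alpha\geq s\ell(1)+\log(\e^{-\rho_\alpha}u).
\]
Letting $\eps\to0$, we find that for each $\alpha$ near $\alpha_0$, $c_s^\alpha/s\to m(\alpha)$ almost everywhere. Since $c_s^\alpha$ is linear in $\alpha$, the function $m(\alpha)$ is affine near $\alpha_0$. It is also positively homogeneous, hence linear there.

Let now $\rot(\alpha)<0$. For small $\tau>0$ we have $0<m(\alpha_0+\tau\alpha)<m$. Choose $b$ strictly between $m(\alpha_0+\tau\alpha)$ and $m$. On a compact subset of $M\setminus W_b$, Lemma~\ref{attractor} gives
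\[
\tau c_s^\alpha=c_s^{\alpha_0+\tau\alpha}-c_s\leq\big(m(\alpha_0+\tau\alpha)-b+o(1)\big)s.\qedhere
\]
\end{proof}

For a character $\kappa$ of $\Gamma$ with values in a field, let $H^*(\cdot,\kappa)$ be the cohomology of the $\kappa$-equivariant cochains on the preimage in $\hat M$. Over $\RR$ or $\CC$, it is also computed by the forms which transform by $\kappa$. Consider the restriction maps
\[
R_b(\kappa):H^2(M,\kappa)\longrightarrow H^2(M\setminus W_b,\kappa),\qquad0\leq b<m.
\]
By Poincar\'e duality, the kernel of $R_b(\kappa)$ is the image of the twisted homology of $W_b$ in degree $2n-2$. It is therefore spanned by the classes of the prime divisors $D\subset W_b$ such that $\kappa$ is trivial on the loops of $D_{\rm reg}$.

\begin{proposition}\label{restriction}
The map $R_0(\chi)$ is zero.
\end{proposition}
\begin{proof}
\emph{Step 1. For $\kappa\in\Hom(\Gamma,\CC^*)$ close to $\chi$, the kernel of $R_b(\kappa)$ does not depend on $b$.}
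Take $\beta>0$ with $W_\beta=W_0$, and put $\alpha=\log|\kappa|$. By \eqref{close}, we can suppose that $|c_s^\alpha-c_s|\leq\beta s$. Let $D\subset W_b$ be a prime divisor as above. It is invariant, and $d\rho_\alpha$ is exact on a resolution of $D$. So $c_s^\alpha$ is bounded on $D$ independently of $s$. Hence $D\subset W_\beta=W_0$.

\emph{Step 2. If $\kappa$ is close to $\chi$ and takes values in a number field $\mathbf k\subset\CC$, then $R_0(\kappa)=0$.}
We have $\rot(\log|\kappa|)>0$. The product formula gives a relation $\sum_vn_v\log|\kappa|_v=0$ in $\Hom(\Gamma,\RR)$, where $v$ runs over the places of $\mathbf k$, $n_v>0$, and almost all terms vanish. So there is a place $v$ for which $\alpha:=\log|\kappa|_v$ satisfies $\rot(\alpha)<0$. Take $b$ and $\eps$ as in Lemma~\ref{rotation}. The vanishing of $R_b(\kappa)$ is unaffected by field extensions. By Step 1, it thus suffices to prove that $R_b(\kappa)=0$ over the completion $\mathbf k_v$.

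Let $\eta\in H^2(M,\kappa)$, and let $\sigma$ be a $2$-cycle of $M\setminus W_b$ with coefficients in the dual local system. We represent $\sigma$ by a finite $\mathbf k_v$-combination of smooth simplices in $\hat M$. By homotopy invariance,
\[
\langle\eta,\sigma\rangle=\langle\eta,\Phi_N\sigma\rangle,
\]
while $\rho_\alpha\leq C-\eps N$ on the support of $\Phi_N\sigma$. We show that the right hand side tends to $0$.

Suppose that $v$ is archimedean. Then $\eta$ is represented by a closed form whose $\Omega$-norm is at most $C\e^{\rho_\alpha}$. Yomdin's theorem \cite{Yo} states that, under the iterates of a $C^\infty$ map of a compact manifold, the exponential growth rate of the volume of a smooth simplex is at most the topological entropy. With Lemma~\ref{entropy}, this gives $|\langle\eta,\Phi_N\sigma\rangle|_v\leq\e^{-\eps N+o(N)}$.

Suppose that $v$ is non-archimedean. Lift a triangulation of $M$ to $\hat M$, and represent $\eta$ by an equivariant simplicial cocycle. Its absolute value on a simplex is at most $C\e^{\rho_\alpha}$ at any point of that simplex. Equivariant subdivision and simplicial approximation replace $\Phi_N\sigma$ by a simplicial cycle supported within a bounded distance of it. The new coefficients are integer combinations of those of $\sigma$. The ultrametric inequality gives $|\langle\eta,\Phi_N\sigma\rangle|_v\leq C\e^{-\eps N}$.

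In both cases $\langle\eta,\sigma\rangle=0$, and so $R_b(\kappa)=0$.

\emph{Step 3. Passage to $\chi$.}
Both $M$ and $M\setminus W_0$ have the homotopy type of finite complexes. Hence the rank of $R_0(\kappa)$ is determined by the ranks at $\kappa$ of finitely many matrices over $\ZZ[\Gamma]$. The set $\{\kappa\mid R_0(\kappa)\neq0\}$ is therefore a constructible subset of the torus $\Hom(\Gamma,\CC^*)$, defined over $\mathbb Q$. Its algebraic points are dense in it for the usual topology. By Step 2, it does not contain $\chi$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{divisors}}]
The first assertion follows from Proposition~\ref{restriction} and the description of $\ker R_0(\chi)$.

Let $D$ be one of the divisors involved. Since $\chi$ is injective, a resolution of $D$ lifts to $\hat M$. Its image is a compact invariant hypersurface $\hat D$. Endow $\mathcal O(\hat D)$ with a Hermitian metric whose canonical section $\sigma$ has norm $1$ outside a compact set. Let $\Theta$ be the smooth, compactly supported form equal to $-dd^c\log|\sigma|^2$ off $\hat D$. By the Poincar\'e--Lelong formula, the automorphic form
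\[
\Theta_D:=\sum_{\gamma\in\Gamma}\chi(\gamma)^{-1}\gamma^*\Theta
\]
represents a non-zero multiple of the class of $D$. Thus
\[
\omega=\sum_Da_D\Theta_D+d\beta,
\]
with $a_D\in\RR$ and $\beta$ a real automorphic $1$-form.

We evaluate this identity on $(X,\bar X)$, as in Bott's vanishing argument \cite{Bo}. Since $X$ is tangent to $\hat D$, the function $X\log|\sigma|^2$ extends to a smooth function with compact support on $\hat M$. We have
\[
\frac1{2i}\Theta(X,\bar X)=-\bar X\big(X\log|\sigma|^2\big),\qquad\frac1{2i}d\beta(X,\bar X)=\Re\bar X\big(i\beta(X)\big).
\]
Summing over $\Gamma$, we obtain $h=\Re(\bar Xk)$ with $k$ smooth and automorphic. The second assertion now follows from Lemma~\ref{zero} and Corollary~\ref{ZX}.
\end{proof}

\section{Existence of LCK metrics with positive potential}\label{sExist}

For $a\in\CC$, let $L^a$ be the flat holomorphic line bundle whose sections are the functions on $\hat M$ transforming by $\chi^a$. The next lemma is only needed for condition (4) of Theorem~\ref{main}. It is in the spirit of the generic twisted $dd^c$-lemma of \cite{Gen}; we include a direct proof.

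\begin{lemma}\label{generic}
The set of $a\in\CC$ with $H^1(M,L^a)\neq0$ is closed and discrete.
\end{lemma}
\begin{proof}
By Grauert's semicontinuity theorem this set is analytic, so it suffices to find one point outside it.

First, take $\Omega$ to be Gauduchon. The degree of $L$ is a non-zero multiple of
\[
\int_Mdd^c\rho\wedge\Omega^{n-1}=(n-1)\int_Md\rho\wedge d^c\rho\wedge\Omega^{n-1}>0.
\]
The degrees of the rank one subsheaves of $\Omega^1_M$ are bounded above. Hence $H^0(M,\Omega^1_M\otimes L^a)=0$ for some $a$, and so for all $a$ outside a closed discrete set.

Second, the operators $f\mapsto dd^cf\wedge\omega^{n-1}$ on sections of $L^a$ form a holomorphic family of elliptic operators of index zero. For $a=-(n-1)/2$ and $f$ real, the form $f\,d^cf\wedge\omega^{n-1}$ descends to $M$, and Stokes' formula shows that the operator is injective. So it is invertible outside a closed discrete set.

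Choose $a$ with $\Re a=-(n-2)/2$ such that neither $a$ nor $\bar a$ lies in these two sets. Any class in $H^1(M,L^a)$ then has a representative $\eta$ with $d\eta=\partial\eta$ primitive. The form $\eta\wedge d\bar\eta\wedge\omega^{n-2}$ descends to $M$, and its differential is a negative constant multiple of $|\partial\eta|^2\omega^n$. Therefore $\partial\eta=0$. So $\bar\eta$ is a holomorphic $1$-form with values in $L^{\bar a}$, and it vanishes.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
(2)$\Rightarrow$(1). As $X$ has no zeros, Theorem~\ref{divisors} shows that $Z_X$ is empty. Theorem~\ref{local} then gives the potential.

(1)$\Rightarrow$(3) and (4). If $F$ is a potential, then $\iota_Xdd^cF=2i\bar\partial(XF)$. Moreover $dd^cF^a$ is a K\"ahler form transforming by $\chi^a$, for every $a\geq1$.

(3)$\Rightarrow$(2). By Lemma~\ref{zero} and Corollary~\ref{ZX}, $Z_X$ is empty.

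(4)$\Rightarrow$(2). By Lemma~\ref{generic}, there is $a>0$ such that $a\theta$ is a Lee form and $H^1(M,L^a)=0$. If $\omega'$ is the corresponding K\"ahler form, then $\iota_X\omega'$ is $\bar\partial$-closed. So $X$ is twisted Hamiltonian for $\omega'$. Since $Z_X$ is the same for $\theta$ and for $a\theta$, it is empty by Lemma~\ref{zero}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{hopf}}]
For $n\geq3$, the manifold embeds in a linear Hopf manifold if and only if it has an LCK metric with positive potential (\cite{OV10}, \cite{OV16}). In that case it has a holomorphic vector field without zeros \cite[Proposition 3.2]{Pe}. Now apply the equivalence of (1) and (2) in Theorem~\ref{main}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{borel}}]
We may suppose that the group $G$ is simply connected, so that it acts on $\hat M$. Assume that $M$ has no potential. By Proposition~\ref{localK}, $G$ acts affinely on the non-empty compact convex set $\cT(M)$. As $G$ is solvable, repeated use of the Markov--Kakutani theorem gives a fixed point. Its support $K_0$ is $G$-invariant, and lies in $Z_X$ for every fundamental vector field $X$.

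By Lie's theorem, the Lie algebra of $G$ has a flag of ideals $\mathfrak g_i$ with $\dim\mathfrak g_i=i$. Let $K_i$ be the set of common zeros of $\mathfrak g_i$ in $K_0$. It is compact and $G$-invariant. If $K_i\neq\emptyset$, then Lemma~\ref{zero}, applied to an element of $\mathfrak g_{i+1}\setminus\mathfrak g_i$, gives $K_{i+1}\neq\emptyset$. Hence $G$ has a fixed point in $M$.
\end{proof}

We end with three examples which show the limits of the criterion.

\begin{example}[Blown-up Hopf surfaces]
On $(\CC^2\setminus\{0\})/\langle z\mapsto2z\rangle$, the field $z_1\partial/\partial z_1$ is vertical. It lifts to the blow-up of a point of the curve $\{z_1=0\}$. The blow-up is LCK \cite{Tr}. It has no potential, since the exceptional curve lifts to a compact curve in $\hat M$. So zeros cannot be allowed in Theorem~\ref{main}.
\end{example}

\begin{example}[Non-diagonal Hopf surfaces]
Let $M$ be the quotient of $\CC^2\setminus\{0\}$ by $(z_1,z_2)\mapsto(z_1/2,\,z_2/2+z_1)$. This surface is LCK but not of Vaisman type (see \cite{Is}). The field $z_1\partial/\partial z_1+(z_1+z_2)\partial/\partial z_2$ is vertical and has no zeros. So the conclusion of Theorem~\ref{main} cannot be strengthened to a Vaisman metric.
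\end{example}

\begin{example}[Inoue surfaces of type $S^+$]
These are quotients of $\mathbb H\times\CC$, with coordinates $(w,z)$. Those with real parameter carry an LCK metric with Lee form $d\log\operatorname{Im}w$ \cite{Tr}. The field $\partial/\partial z$ descends, has no zeros, and is horizontal. In agreement with Theorem~\ref{main}, these surfaces have no LCK metric with potential \cite{Ot18}.
\end{example}

\begin{question}
Does a compact LCK manifold of dimension $n\geq3$ ever carry a horizontal holomorphic vector field without zeros? If not, the word vertical can be removed from Corollary~\ref{hopf}.
\end{question}

\end{document}
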